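# The z-measures with rational Jack parameter and matrix hypergeometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute all lattice correlation functions of the z-measures on partitions for every rational Jack parameter $\theta=p/q$. They were known for $\theta=1$, through the hypergeometric kernel, and for $\theta=2,\frac12$, through Pfaffians. The $n$-point function is extracted from a series of Gauss type whose parameters are explicit matrices of size $(2p(q+1))^n$. In particular, it satisfies a linear differential equation in the mixing parameter $\xi$, of order bounded independently of the points.

We show that rationality is necessary: for irrational $\theta$ and generic $z$, no such bound holds even for the one-point function. As an application, we prove that for rational $\theta$ the point process converges as $\xi\to1$, which extends the gamma kernel limit.

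**Contents**

- §0. Introduction
- §1. The z-measures and their point process
- §2. Averages of products over boxes
- §3. The correlation functions for rational $\theta$
- §4. Irrational $\theta$
- §5. The limit $\xi\to1$
- §6. Appendix: proofs of two lemmas
- References

## §0. Introduction

Write $\mathbb Y_k$ for the set of Young diagrams with $k$ boxes and $\mathbb Y$ for the union of these sets. Fix $\theta>0$ and $z,z'\in\mathbb C$, and put $t=zz'/\theta$. For a box $s=(i,j)$ of $\lambda$ let
$$c(s)=(j-1)-\theta(i-1),\qquad h(s)=(\lambda_i-j)+\theta(\lambda'_j-i),$$
where $\lambda'$ is the transposed diagram. We call $c(s)$ the content of $s$. Set
$$W(\lambda)=\prod_{s\in\lambda}\frac{(z+c(s))(z'+c(s))}{(h(s)+1)(h(s)+\theta)}.$$
Kerov's z-measure on $\mathbb Y_k$ [K] and its negative binomial mixture on $\mathbb Y$ are
$$M^{(k)}(\lambda)=\frac{k!}{(t)_k}W(\lambda),\qquad M_\xi(\lambda)=(1-\xi)^t\xi^{|\lambda|}W(\lambda),\quad 0<\xi<1. \tag{0.1}$$
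Passing to the points $\lambda_i-\theta(i-1)$ turns them into point processes on $\mathbb Z+\theta\mathbb Z$. These are lattice analogs of log-gases with $\beta=2\theta$.

The main theorem of Borodin and Olshanski [BO1] says that for $\theta=1$ the process given by $M_\xi$ is determinantal, with a kernel built from the Gauss hypergeometric function. Okounkov [O] extended the determinantal formula to Schur measures, still with $\theta=1$. Strahov [S1], [S2] obtained Pfaffian formulas for $\theta=2,\frac12$. For integer $\theta$, [BO2] reduces the lattice correlation functions to averages of characteristic polynomials and evaluates them in a scaling limit. We know of no evaluation on the lattice for $\theta\ne\frac12,1,2$.

Our main result, Theorem 3.1, covers all rational $\theta=p/q$, all $z,z',\xi$, and any number $n$ of points. It expresses the $n$-point function as a residue of a derivative of one entry of the series
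$$(1-\xi)^t\sum_{k\ge0}\xi^k\,(k+A)^{-1}(k-1+B)\cdots(2+A)^{-1}(1+B)\,(1+A)^{-1}B\,\mathbf 1. \tag{0.2}$$
Here $\mathbf 1$ is the vector of ones, and $A,B$ are explicit triangular matrices of size $(2p(q+1))^n$. For scalar $A,B$ the sum is the Gauss series $F(1,B;A+1;\xi)$; for matrix series of this kind see [T]. The $k$th term alone gives the correlation functions of $M^{(k)}$, so the mixing is not needed.

It follows that the $n$-point function satisfies a linear differential equation in $\xi$ whose order is bounded in terms of $n,p,q$. Theorem 4.1 shows that this range of $\theta$ cannot be enlarged. For irrational $\theta$ and generic $z'=\bar z$, the one-point function at an integer $a\geq1$ satisfies no equation of order less than $a$.

In Theorem 5.1 we use (0.2) to prove that, for rational $\theta$, the process has a limit on the same lattice as $\xi\to1$, with an explicit rate. For $\theta=1$ this limit is the gamma kernel process of [BO3].

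Several ingredients come from earlier work.

- Recovering correlation functions from residues of averaged ratios of characteristic polynomials is the method of [BOS] for $\theta=1$.
- The cancellation of poles in §2 is Nekrasov's equation [N1], brought to discrete log-gases in [BGG]. It is used to derive differential and difference equations in gauge theory in [N2], [JLN].
- Finite differential systems for continuous ensembles appear in [FR] and, for even $\beta$ and its dual, in [RF].
- The special role of rational $\beta$ is known from Ha's work on the Calogero–Sutherland model [Ha]. Bourgade and Huang [BH] recently used loop equations at rational $\beta$ to identify exponential observables that determine the $\mathrm{Sine}_\beta$ and $\mathrm{Airy}_\beta$ processes.

The new step is to close the lattice equations into an explicit finite system. For a formula of a different, probabilistic kind for $\mathrm{Sine}_\beta$ with arbitrary $\beta$, see [AN].

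We do not treat the continuous scaling limit, and we do not compute the limit process of §5 in closed form. For irrational $\theta$, our formula gives the correlation functions only as a limit (Remark 4.2).

The process is defined in §1. The basic identity, valid for all $\theta>0$, is proved in §2. The three theorems described above occupy §§3–5, and two computations are deferred to §6.

## §1. The z-measures and their point process

**Proposition 1.1** ([K]). *For every $k$, $\sum_{\lambda\in\mathbb Y_k}W(\lambda)=(t)_k/k!$.*

This is also the case $r=0$ of Theorem 2.1 below, whose proof does not use it.

Put $\mathfrak X=\mathbb Z+\theta\mathbb Z$. If $\theta=p/q$ in lowest terms, then $\mathfrak X=\frac1q\mathbb Z$. The weights (0.1) are positive in each of the following cases:

- the *principal series*: $z'=\bar z\notin\mathfrak X$;
- the *complementary series*: $\theta$ is rational and $z,z'$ lie strictly between two consecutive points of $\mathfrak X$.

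For other $z,z'$ we regard (0.1) as complex measures. The average with respect to $M_\xi$ is denoted by $\langle\,\cdot\,\rangle$.

**Lemma 1.2.** *Let $\varphi$ be a bounded function on $\mathfrak X$ with $\varphi(c)\to1$ as $|c|\to\infty$. Then $\sum_\lambda\xi^{|\lambda|}W(\lambda)\prod_{s\in\lambda}\varphi(c(s))$ converges absolutely and locally uniformly in $|\xi|<1$. The convergence is uniform over families of $\varphi$ satisfying the hypotheses uniformly.*

*Proof.* The number $|W(\lambda)|$ is at most the mean of the weights with parameters $(z,\bar z)$ and $(z',\bar z')$. By Proposition 1.1, $\sum_{\mathbb Y_k}|W|$ therefore grows at most polynomially in $k$.

Every box $(i,j)\in\lambda$ satisfies $ij\le|\lambda|$. Hence for fixed $R$ only $O(\sqrt{|\lambda|})$ boxes have $|c(s)|\le R$, and the product over boxes is $O(e^{\varepsilon|\lambda|})$ for every $\varepsilon>0$. $\square$

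To a diagram we attach the sets
$$\mathcal L(\lambda)=\{\lambda_i-\theta(i-1):i\ge1\},\qquad X(\lambda)=\mathcal L(\lambda)\,\triangle\,\mathcal L(\varnothing).$$
The symmetric difference $X(\lambda)$ is a finite subset of $\mathfrak X$. For $\theta=1$, the shift $X(\lambda)-\frac12$ is the configuration of Frobenius coordinates used in [BO1]. For distinct $x_1,\dots,x_n\in\mathfrak X$ let
$$\rho_n(x_1,\dots,x_n)=M_\xi\{\lambda:x_1,\dots,x_n\in X(\lambda)\},$$
and define $\rho_n^{(k)}$ in the same way from $M^{(k)}$. The correlation functions of $\mathcal L(\lambda)$ follow from these by inclusion–exclusion.

Put $\operatorname{sgn}(x)=-1$ for $x\in\mathcal L(\varnothing)$ and $\operatorname{sgn}(x)=1$ otherwise. Telescoping along rows gives
$$E_\lambda(u):=\prod_{s\in\lambda}\frac{u-c(s)-1}{u-c(s)}=\prod_{i\ge1}\frac{u-\lambda_i+\theta(i-1)}{u+\theta(i-1)}.$$
Let $\#_\lambda(x)$ be the number of boxes of $\lambda$ with content $x$. The two expressions for $E_\lambda$ show that
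$$\operatorname{ord}_{u=x}E_\lambda(u)=\#_\lambda(x-1)-\#_\lambda(x)=\operatorname{sgn}(x)\,\mathbb 1_{x\in X(\lambda)}. \tag{1.1}$$

## §2. Averages of products over boxes

In this section $\theta>0$ is arbitrary. Put
$$\kappa=1-\theta,\qquad P(x)=(x+z)(x+z').$$

A *string* is a triple $(\delta,L,v)$, where $\delta\in\{1,-\theta\}$, $L$ is a nonnegative integer, and $v$ is a variable. We write $\delta'=\kappa-\delta$ for the other element of $\{1,-\theta\}$.

Fix strings $(\delta_\alpha,L_\alpha,v_\alpha)$, $\alpha=1,\dots,r$. A *state* is an integer vector $m$ with $0\le m_\alpha\le L_\alpha$. The coordinate vectors are denoted by $1_\alpha$. For a state $m$ put
$$y_\alpha=v_\alpha+m_\alpha\delta_\alpha,\qquad y'_\alpha=y_\alpha+\delta'_\alpha,\qquad d_\alpha=(L_\alpha-m_\alpha)\delta_\alpha,\qquad e_\alpha=m_\alpha\delta_\alpha,$$
$$\psi_m(x)=\prod_\alpha\Big(1-\frac{d_\alpha}{x-y_\alpha}\Big)^{-1},\qquad \chi_m(x)=\prod_\alpha\Big(1+\frac{e_\alpha}{x-y'_\alpha}\Big),$$
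$$f_m(\lambda)=\prod_{s\in\lambda}\psi_m(c(s))\,\chi_m(c(s)).$$
We are interested in
$$f_0(\lambda)=\prod_{s\in\lambda}\prod_{\alpha=1}^r\frac{c(s)-v_\alpha}{c(s)-v_\alpha-L_\alpha\delta_\alpha}. \tag{2.1}$$
The other $f_m$ serve to close the equations. Define
$$a_\alpha(m)=-d_\alpha\,(y_\alpha+\kappa)\prod_{\beta\ne\alpha}\Big(1-\frac{d_\beta}{y_\alpha-y_\beta}\Big),\qquad
b_\alpha(m)=e_\alpha\,\frac{P(y'_\alpha)}{y'_\alpha}\prod_{\beta\ne\alpha}\Big(1+\frac{e_\beta}{y'_\alpha-y'_\beta}\Big).$$
Thus $a_\alpha$ is the residue of $(x+\kappa)/\psi_m(x)$ at $y_\alpha$, and $b_\alpha$ is the residue of $P(x)\chi_m(x)/x$ at $y'_\alpha$. The matrices $A,B$ act on vectors indexed by states:
$$\begin{aligned}
(AG)_m&=\frac1\theta\sum_\alpha a_\alpha(m)\,(G_{m+1_\alpha}-G_m),\\
(BG)_m&=\frac1\theta\sum_\alpha b_\alpha(m)\,(G_m-G_{m-1_\alpha})+t\,\chi_m(0)\,G_m.
\end{aligned}\tag{2.2}$$
Terms that would leave the set of states have zero coefficients.

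The matrix $A$ is triangular. Expanding $(x+\kappa)/\psi_m(x)$ at infinity shows that
$$A_{mm}=\theta^{-1}\sum_\alpha d_\alpha v_\alpha+\text{const},\qquad A_{LL}=0, \tag{2.3}$$
where $L=(L_1,\dots,L_r)$. Hence $k+A$ is invertible over $\mathbb C(v)$ for $k\ge1$, and we may set
$$g_0=\mathbf 1,\qquad g_k=(k+A)^{-1}(k-1+B)\,g_{k-1}. \tag{2.4}$$

**Theorem 2.1.** *For all $k$ and $m$, as rational functions of $v$,*
$$\sum_{\lambda\in\mathbb Y_k}W(\lambda)f_m(\lambda)=(g_k)_m.$$

*Proof.* We use Kerov's function [K]
$$Y_\lambda(x)=x\prod_{s\in\lambda}S(x-c(s)),\qquad S(x)=\frac{(x-1)(x+\theta)}{x(x-\kappa)}=1-\frac{\theta}{x(x-\kappa)}.$$
At infinity,
$$Y_\lambda(x)=x-\theta|\lambda|\,x^{-1}+O(x^{-2}). \tag{2.5}$$
The following known facts are proved in §6 for completeness.

**Lemma 2.2.** (i) *The zeros of $Y_\lambda$ are the points $c(s)$ with $s$ addable to $\lambda$. Its poles are the points $c(s)+\kappa$ with $s$ removable from $\lambda$. All of them are simple.*

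(ii) *If $\lambda=\mu\cup\{s\}$ and $c=c(s)$, then*
$$W(\lambda)\operatorname*{Res}_{x=c}Y_\lambda(x+\kappa)=-P(c)\,W(\mu)\operatorname*{Res}_{x=c}\frac1{Y_\mu(x)}.$$

Take $v$ generic. Replacing $m$ by $m+1_\alpha$ multiplies $\psi_m(c)\chi_m(c)$ by
$$\frac{(c-y_\alpha-\delta_\alpha)(c-y_\alpha-\delta'_\alpha)}{(c-y_\alpha)(c-y_\alpha-\kappa)}=S(y_\alpha+\kappa-c).$$
Applying this to $m$ and to $m-1_\alpha$, we get
$$f_m(\lambda)\,Y_\lambda(y_\alpha+\kappa)=(y_\alpha+\kappa)f_{m+1_\alpha}(\lambda),\qquad \frac{f_m(\lambda)}{Y_\lambda(y'_\alpha)}=\frac{f_{m-1_\alpha}(\lambda)}{y'_\alpha}, \tag{2.6}$$
for $m_\alpha<L_\alpha$ and for $m_\alpha>0$, respectively.

Denote the left side of the theorem by $\gamma_k(m)$. For $k\ge1$ consider the rational function
$$R(x)=\frac1{\psi_m(x)}\sum_{\lambda\in\mathbb Y_k}W(\lambda)f_m(\lambda)Y_\lambda(x+\kappa)+P(x)\chi_m(x)\sum_{\mu\in\mathbb Y_{k-1}}\frac{W(\mu)f_m(\mu)}{Y_\mu(x)}.$$
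By Lemma 2.2(i), the poles of each of the two sums correspond to the pairs $\lambda=\mu\cup\{s\}$ and lie at $c=c(s)$. Since $f_m(\lambda)=f_m(\mu)\psi_m(c)\chi_m(c)$, Lemma 2.2(ii) shows that the two contributions of each pair cancel.

The remaining poles of $R$ are at the points $y_\alpha$ and $y'_\alpha$. By (2.6), their residues add up to
$$\sum_\alpha a_\alpha\,\gamma_k(m+1_\alpha)+\sum_\alpha b_\alpha\,\gamma_{k-1}(m-1_\alpha).$$
This sum equals the coefficient of $x^{-1}$ in the expansion of $R$ at infinity. By (2.5), that coefficient is
$$\Big(\sum_\alpha a_\alpha-\theta k\Big)\gamma_k(m)+\Big(\sum_\alpha b_\alpha+zz'\chi_m(0)+\theta(k-1)\Big)\gamma_{k-1}(m).$$
Here $zz'\chi_m(0)$ is the residue of $P(x)\chi_m(x)/x$ at $0$.

Equating the two expressions gives $(k+A)\gamma_k=(k-1+B)\gamma_{k-1}$. Since $\gamma_0=\mathbf 1$, the theorem follows. $\square$

By Lemma 1.2, the vector $G=(\langle f_m\rangle)_m$ is given by the series (0.2) whenever the $v_\alpha$ lie outside the closure of $\mathfrak X$. The recurrence (2.4) is equivalent to the Fuchsian system
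$$\xi(1-\xi)\frac{dG}{d\xi}=\big(-A+\xi(B-t)\big)G. \tag{2.7}$$

**Example 2.3.** For a single string $(1,1,v)$, the system (2.7) consists of two contiguity relations of Gauss, and
$$G_m=F\Big(-\frac z\theta,-\frac{z'}\theta;\frac{v+1}\theta-m;\frac{\xi}{\xi-1}\Big),\qquad m=0,1.$$
For $\theta=1$, $G_0$ is the function that enters the hypergeometric kernel in [BO1, (3.5)].

## §3. The correlation functions for rational $\theta$

Let $\theta=p/q$ in lowest terms. Take variables $w_1,\dots,w_n,u_1,\dots,u_n$ and the $3n$ strings
$$(1,\,1,\,w_i-1),\qquad(1,\,p-1,\,u_i),\qquad(-\theta,\,q,\,u_i+p-1),\qquad i=1,\dots,n. \tag{3.1}$$
There are $(2p(q+1))^n$ states. Form $A$, $B$ and $g_k$ by (2.2) and (2.4), and put
$$F_k(w,u)=(g_k)_0,\qquad F(w,u;\xi)=(1-\xi)^t\sum_{k\ge0}F_k(w,u)\,\xi^k.$$

**Theorem 3.1.** *Let $\theta=p/q$ and $z,z'\in\mathbb C$. The $F_k$ are well-defined rational functions, regular when all $w_i,u_i\notin\mathfrak X$. The series $F$ converges locally uniformly for such $w,u$ and $|\xi|<1$. For any distinct $x_1,\dots,x_n\in\mathfrak X$,*
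$$\rho_n(x_1,\dots,x_n)=\prod_{i=1}^n\operatorname{sgn}(x_i)\cdot\operatorname*{Res}_{u_1=x_1}\cdots\operatorname*{Res}_{u_n=x_n}\left[\frac{\partial^nF(w,u;\xi)}{\partial w_1\cdots\partial w_n}\right]_{w=u}. \tag{3.2}$$
*If $(t)_k\ne0$, the same formula with $\frac{k!}{(t)_k}F_k$ in place of $F$ gives $\rho^{(k)}_n$.*

*Proof.* We first check that the substitution (3.1) in §2 is legitimate. A denominator in $A$ or $B$ could vanish identically only if it involves the two strings that share a variable $u_i$. Label these strings 2 and 3. We use the following fact:
$$\theta j\notin\{1,\dots,p-1\}\quad\text{for all }j\in\mathbb Z. \tag{3.3}$$

- The denominator $y_2-y_3$ occurs only if $m_2<p-1$. It vanishes only if $\theta m_3=p-1-m_2$, which contradicts (3.3).
- The denominator $y'_2-y'_3$ occurs only if $m_2>0$. It vanishes only if $\theta(m_3-1)=p-m_2$, which again contradicts (3.3).
- By (3.3), $d_2+d_3=0$ only if $d_2=d_3=0$. So by (2.3), $A_{mm}$ is a nonconstant function of $(w,u)$ for $m\ne L$, and $k+A$ stays invertible.

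Since $q\theta=p$, the three strings (3.1) contribute to (2.1) the factor
$$\frac{c-w_i+1}{c-w_i}\cdot\frac{c-u_i}{c-u_i-p+1}\cdot\frac{c-u_i-p+1}{c-u_i+1}=\frac{w_i-c-1}{w_i-c}\cdot\frac{u_i-c}{u_i-c-1}.$$
Theorem 2.1 therefore gives
$$F_k(w,u)=\sum_{\lambda\in\mathbb Y_k}W(\lambda)\prod_{i=1}^n\frac{E_\lambda(w_i)}{E_\lambda(u_i)}. \tag{3.4}$$
This proves the regularity of $F_k$, and Lemma 1.2 proves the convergence of $F$.

Differentiating (3.4) and putting $w=u$ replaces the product by $\prod_iE'_\lambda(u_i)/E_\lambda(u_i)$. By (1.1), its residue at $u=x$ is $\prod_i\operatorname{sgn}(x_i)\mathbb 1_{x_i\in X(\lambda)}$. This proves the formula for $\rho_n^{(k)}$.

For (3.2), compute the residues as integrals over small circles. Locally uniform convergence allows us to differentiate and integrate the series termwise. $\square$

For $\theta=1$ the average in (3.4), after mixing, is the one expressed as a determinant in [BOS]. In that case (3.2) becomes the determinantal formula of [BO1].

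**Corollary 3.2.** *Let $\theta=p/q$. As a function of $\xi$, each $\rho_n(x_1,\dots,x_n)$ satisfies a nontrivial homogeneous linear differential equation with polynomial coefficients, of order at most $(2p(q+1)+1)^n$.*

*Proof.* Put $N=2p(q+1)$. By (2.7), $F$ is annihilated by a nonzero differential operator in $\xi$ of order at most $N^n$, with coefficients in $\mathbb C[\xi,w,u]$.

This property survives the specialization of one variable, provided the Taylor coefficients in $\xi$ are regular there. Indeed, we may first divide the operator by the highest power of the corresponding linear form that divides all its coefficients.

Specialize $w_i=2x_i-u_i$ for each $i$, and then $u_i=x_i$ for each $i$. By (1.1), the ratio $E_\lambda(2x-u)/E_\lambda(u)$ is regular at $u=x$, with value $-1$ if $x\in X(\lambda)$ and $1$ otherwise. So for any finite $T\subset\mathfrak X$, the average $\langle(-1)^{|X\cap T|}\rangle$ satisfies an equation of order at most $N^{|T|}$. Finally,
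$$\rho_n(x_1,\dots,x_n)=2^{-n}\sum_{T\subseteq\{x_1,\dots,x_n\}}(-1)^{|T|}\big\langle(-1)^{|X\cap T|}\big\rangle,$$
and $\sum_TN^{|T|}=(N+1)^n$. $\square$

## §4. Irrational $\theta$

**Theorem 4.1.** *Let $\theta$ be irrational, $z=\sigma+iy$ and $z'=\bar z$. Assume that $\sigma$ is transcendental over $\mathbb Q(\theta,y)$; for each $y$ this excludes only countably many $\sigma$. Then for $a=1,2,\dots$, every nontrivial homogeneous linear differential equation in $\xi$ with polynomial coefficients satisfied by $\rho_1(a)$ has order at least $a$.*

*Proof.* Since $\theta$ is irrational, $a\in X(\lambda)$ if and only if $\lambda_1=a$. Thus $\rho_1(a)=(1-\xi)^tZ(\xi;\sigma)$, where
$$Z(\xi;\sigma)=\sum_{\lambda_1=a}W(\lambda)\xi^{|\lambda|}.$$
Suppose that $\rho_1(a)$ satisfies an equation of order $R$. Then so does $Z$.

The Taylor coefficients of $Z$ belong to $\mathbb Q(\theta,y)[\sigma]$. The coefficients of the equation solve a linear system over $\mathbb Q(\theta,y,\sigma)$, so they can be chosen in the same ring. By transcendence, the equation then holds identically in $\sigma$. From now on $\sigma$ is a free real parameter.

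Put $D=(1-\xi)\,d/d\xi$. After multiplication by a power of $1-\xi$, the equation takes the form
$$\sum_{j\ge0}(1-\xi)^jI_j(D;\sigma)\,Z=0. \tag{4.1}$$
The sum is finite, the $I_j$ are polynomials of degree at most $R$ in the first argument, and $I_0\ne0$. We shall find $a$ distinct roots of $I_0$.

*Step 1: the growth of $Z$.* Fix $k\in\{1,\dots,a\}$ and $\sigma\notin\mathfrak X$ with $|\sigma+k|<\frac12$. Let $n_1\ge\dots\ge n_a\ge1$ be the column lengths of $\lambda$. Grouping the boxes of each column by arm length gives, for $b>0$,
$$\prod_{s\in\lambda}(h(s)+b)=\theta^{|\lambda|}\prod_{j=1}^a\frac{\Gamma\big(n_j+\frac{a-j+b}\theta\big)}{\Gamma(b/\theta)}\prod_{j<l}\frac{\Gamma\big(n_j-n_l+\frac{l-j-1+b}\theta\big)}{\Gamma\big(n_j-n_l+\frac{l-j+b}\theta\big)}.$$
Write $\asymp$ for two-sided bounds with positive constants independent of $\lambda$. The $j$th column contributes $\asymp\theta^{2n_j}\Gamma(n_j)^2n_j^{-2(\sigma+j-1)/\theta}$ to the numerator of $W$. Taking $b=1$ and $b=\theta$ above, we obtain
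$$W(\lambda)\asymp\prod_{j<l}(1+n_j-n_l)^{2/\theta}\prod_{j=1}^an_j^{-(2\sigma+2a-1)/\theta-1}.$$

Put $\tau_j=-(2\sigma+2j-1)/\theta$. This is positive for $j\le k$ and negative for $j>k$. Put also
$$\omega_k(\sigma)=\tau_1+\dots+\tau_k=-(2\sigma k+k^2)/\theta>0.$$
Since $1+n_j-n_l\le n_j$, we have $W(\lambda)\le\mathrm{const}\prod_jn_j^{\tau_j-1}$. So the sum of $W(\lambda)$ over $\lambda_1=a$, $|\lambda|\le N$ is $O(N^{\omega_k})$.

The diagrams with $4^{-j}N\le n_j\le2\cdot4^{-j}N$ for $j\le k$ and $n_j=1$ for $j>k$ give a lower bound of the same order. Hence $Z\asymp(1-\xi)^{-\omega_k}$ as $\xi\to1$.

*Step 2: $\omega_k$ is a root of $I_0$.* The integral
$$\widehat Z(\zeta)=\int_0^1(1-\xi)^{\zeta-1}Z\,d\xi$$
is the Laplace transform of a nonnegative function of $-\log(1-\xi)$. Its abscissa of convergence is $\omega_k$. By Landau's theorem [W, Ch. II, §5], such a transform is singular at the real point of its line of convergence.

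All derivatives of $Z$ grow at most like powers of $(1-\xi)^{-1}$. So for large $\operatorname{Re}\zeta$ we may integrate (4.1) by parts, and we find that
$$\sum_{j\ge0}I_j(\zeta+j;\sigma)\,\widehat Z(\zeta+j)$$
is a polynomial in $\zeta$. Therefore $I_0(\zeta;\sigma)\widehat Z(\zeta)$ extends holomorphically to $\operatorname{Re}\zeta>\omega_k-1$. This forces $I_0(\omega_k(\sigma);\sigma)=0$.

The last equality holds for infinitely many $\sigma$, hence identically. The polynomials $\omega_1(\sigma),\dots,\omega_a(\sigma)$ are distinct, so $R\ge a$. $\square$

**Remark 4.2.** Theorem 3.1 still determines $\rho_n$ for irrational $\theta$, as a limit. Write $x_i=k_i+\theta l_i$ with integers $k_i,l_i$, and replace $\theta$ throughout by rationals $\theta_N\to\theta$. For fixed $\lambda$, the weight converges and the truth value of $x_i\in X(\lambda)$ is eventually the same as for $\theta$. The bound on $\sum_{\mathbb Y_k}|W|$ in Lemma 1.2 is uniform in $N$. Hence the expressions (3.2) converge to $\rho_n$.

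## §5. The limit $\xi\to1$

**Theorem 5.1.** *Let $\theta=p/q$, and let $(z,z')$ belong to the principal or the complementary series. Put*
$$\gamma_0=\frac{1-q\,|\operatorname{Re}(z-z')|}{pq}\in(0,1].$$
*Then each correlation function has a limit $\rho_n^{\,\mathrm{lim}}$ as $\xi\nearrow1$, and*
$$\rho_n(x_1,\dots,x_n)=\rho^{\,\mathrm{lim}}_n(x_1,\dots,x_n)+O\big((1-\xi)^\gamma\big)\qquad\text{for every }\gamma<\gamma_0.$$
*In particular, the law of $X(\lambda)$ under $M_\xi$ converges weakly on $\{0,1\}^{\mathfrak X}$.*

*Proof.* We use $l=n(p+q)$ strings, all with $L_\alpha=1$. For each $i$, take $p$ strings with $\delta=1$ and $q$ strings with $\delta=-\theta$. Then $\sum_\alpha\delta_\alpha=0$.

The system (2.7) has size $N=2^l$. Its exponents at $\xi=1$ are the eigenvalues of
$$C(v)=A-B+t.$$
The next lemma is proved in §6.

**Lemma 5.2.** *The polynomial $\det(\nu-C(v))$ has coefficients whose poles lie only on the hyperplanes $v_\alpha=v_\beta$. Each of its monic irreducible factors over $\mathbb C(v)$ either has a pole along one of these hyperplanes, or equals $\nu-\omega(\omega+z-z')/\theta$, where $\omega$ is a sum of some of the $\delta_\alpha$.*

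*Step 1: generic $v$.* By the theory of regular singular points [CL, Ch. 4], near $\xi=1$ the function $G_0(v;\xi)=\langle f_0\rangle$ is a convergent sum of terms
$$(1-\xi)^\nu\log^j(1-\xi),\qquad j<N,\quad \nu\in\operatorname{spec}C(v)+\mathbb Z_{\ge0}.$$
The definition of $f_m$ gives $G_0(v;\xi)=G_{1_\alpha}(v-\delta'_\alpha1_\alpha;\xi)$. So every exponent $\nu$ that actually occurs also lies in $\operatorname{spec}C(v-\delta'_\alpha1_\alpha)+\mathbb Z_{\ge0}$, for each $\alpha$.

Let $\pi(\nu;v)$ be a factor in Lemma 5.2 with a pole along $v_\alpha=v_\beta$. For $j\in\mathbb Z$, the polynomial $\det(\nu+j-C(v-\delta'_\alpha1_\alpha))$ is regular at generic points of that hyperplane, so $\pi$ does not divide it. Their resultant is therefore a nonzero rational function of $v$.

Let $\mathcal E$ be the union of the zero sets of all these resultants and of the hyperplanes $v_\alpha\in\mathfrak X$, $v_\alpha-v_\beta\in\mathfrak X$. It is a countable union of algebraic hypersurfaces. For $v\notin\mathcal E$, the factors with poles contribute no exponents to $G_0$. Hence every exponent has the form
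$$\omega(\omega+z-z')/\theta+j,\qquad \omega\in\tfrac1q\mathbb Z,\quad j\in\mathbb Z_{\geq0}.$$
Such a number is zero or has real part at least $\gamma_0$. The operator $D=(1-\xi)\,d/d\xi$ satisfies $D^N\log^j(1-\xi)=0$ for $j<N$. Therefore
$$D^NG_0(v;\xi)=O\big((1-\xi)^\gamma\big),\qquad \gamma<\gamma_0,\quad v\notin\mathcal E. \tag{5.1}$$

*Step 2: passage to lattice points.* Choose positions $v^0$ as follows. The strings belonging to $x_i$ are placed at
$$x_i-1,\ x_i,\ \dots,\ x_i+p-2\quad(\delta=1),\qquad x_i+p-1-j\theta,\ \ 0\le j<q\quad(\delta=-\theta).$$
Then the points $v^0_\alpha+\delta_\alpha$ are a permutation of the points $v^0_\alpha$. Put $v=v^0+\varepsilon\eta$ with $\eta\in(\mathbb C^*)^l$. By (2.1), $f_0(\lambda)$ is holomorphic in the disc $|\varepsilon|<(q\max|\eta_\alpha|)^{-1}$, and
$$f_0(\lambda)\big|_{\varepsilon=0}=\prod_\alpha\eta_\alpha^{\#_\lambda(v^0_\alpha)-\#_\lambda(v^0_\alpha+\delta_\alpha)}.$$
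The exponents lie in $\{0,\pm1\}$, by (1.1) and its analog for columns.

Let $\Phi(\eta;\xi)$ be the average of this monomial. It is a Laurent polynomial in $\eta$ whose coefficients are probabilities, so it is bounded in $\xi$. By (1.1), $\rho_n$ is a sum of some of these coefficients. By interpolation, it suffices to prove that $\Phi(\eta;\xi)=\mathrm{const}+O((1-\xi)^\gamma)$ for almost every $\eta$.

For almost every $\eta$, the line $v^0+\varepsilon\eta$ meets $\mathcal E$ in a countable set. Choose a small circle $|\varepsilon|=\varepsilon_0$ avoiding this set. By Lemma 1.2 and the maximum principle, $G_0(v^0+\varepsilon\eta;\xi)$ is holomorphic on the closed disc, and its value at the center is $\Phi(\eta;\xi)$.

Put $\tau=-\log(1-\xi)$, so that $D=d/d\tau$. By subharmonicity,
$$\frac1\tau\log|D^N\Phi|\le\frac1{2\pi}\int_0^{2\pi}\frac1\tau\log\big|D^NG_0(v^0+\varepsilon_0e^{i\phi}\eta;\xi)\big|\,d\phi.$$
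The matrices $A,B$ are bounded on the circle. By (2.7) and Gronwall's inequality, the integrand is bounded above uniformly for $\tau\ge1$. By (5.1), its upper limit as $\tau\to\infty$ is at most $-\gamma_0$ for each $\phi$. Fatou's lemma now gives $D^N\Phi=O(e^{-\gamma\tau})$ for all $\gamma<\gamma_0$.

Integrating $N$ times, with $0<\gamma<\gamma_0$, we see that $\Phi$ is a polynomial in $\tau$ plus $O(e^{-\gamma\tau})$. Since $\Phi$ is bounded, the polynomial is constant. $\square$

## §6. Appendix: proofs of two lemmas

*Proof of Lemma 2.2.* Let $s=(i,j)$ be addable to a diagram $\mu$, and put $c=c(s)$. In the definition of $Y_\mu$, telescope along the rows above $s$, and along the columns for the remaining boxes. This gives $Y_\mu(x)=(x-c)U(x)$, where
$$U(x)=\prod_{a<i}\frac{x-\mu_a+\theta(a-1)}{x-\mu_a+\theta a}\ \prod_{b<j}\frac{x-b+1+\theta\mu'_b}{x-b+\theta\mu'_b}.$$
Take $j=1$ and cancel the factors coming from consecutive rows of equal length. The remaining zeros and poles are those listed in (i), and they strictly interlace. This proves (i).

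For (ii), let $\prod'$ run over the boxes of $\mu$ above $s$ in its column. Let $\prod''$ run over the boxes to the left of $s$ in its row. With $h$ computed in $\mu$, substitution gives
$$U(c)={\prod}'\frac{h+1+\theta}{h+1}\ {\prod}''\frac{h+1+\theta}{h+\theta},\qquad U(c+\kappa)={\prod}'\frac{h+2\theta}{h+\theta}\ {\prod}''\frac{h+2}{h+1}.$$
Adding $s$ increases $h$ by $\theta$ on the first set of boxes and by $1$ on the second. The box $s$ itself contributes $\theta$ to the denominator of $W$. Hence, for $\lambda=\mu\cup\{s\}$,
$$W(\lambda)=\frac{P(c)\,W(\mu)}{\theta\,U(c)\,U(c+\kappa)}.$$
On the other hand,
$$Y_\lambda(x)=\frac{(x-c-1)(x-c+\theta)}{x-c-\kappa}\,U(x).$$
So the residue of $Y_\lambda(x+\kappa)$ at $c$ is $-\theta U(c+\kappa)$, while that of $1/Y_\mu$ is $1/U(c)$. This proves (ii). $\square$

*Proof of Lemma 5.2.* For the purpose of induction, we allow any value of $T=\sum_\alpha\delta_\alpha$. Identify a state with the set $I=\{\alpha:m_\alpha=1\}$, let $J$ be its complement, and put $V_\alpha=v_\alpha+\kappa$. Define
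$$(HG)_I=\sum_{\alpha\in J}\tilde a_\alpha\,(G_{I\cup\alpha}-G_I)+\sum_{\alpha\in I}\tilde b_\alpha\,(G_{I\setminus\alpha}-G_I),$$
$$\tilde a_\alpha=-\delta_\alpha(V_\alpha+z)\prod_{\beta\in J\setminus\alpha}\Big(1-\frac{\delta_\beta}{V_\alpha-V_\beta}\Big),\qquad \tilde b_\alpha=\delta_\alpha(V_\alpha+z')\prod_{\beta\in I\setminus\alpha}\Big(1+\frac{\delta_\beta}{V_\alpha-V_\beta}\Big).$$

We claim that the diagonal matrix with entries $\prod_{\alpha\in I}(V_\alpha+z)/V_\alpha$ conjugates $\theta C$ to $H-zT$. Off the diagonal this is immediate. For the diagonal, note that $\tilde a_\alpha$ and $\tilde b_\alpha$ are the residues of $(x+\kappa+z)/\psi_m$ and $(x+z')\chi_m$. Comparing coefficients of $x^{-1}$ at infinity gives
$$\sum a_\alpha=\sum\tilde a_\alpha+z\sum_{\alpha\in J}\delta_\alpha,\qquad \sum b_\alpha+zz'\chi_m(0)=\sum\tilde b_\alpha+zz'+z\sum_{\alpha\in I}\delta_\alpha.$$
The claim follows. It proves the assertion about poles, since the entries of $H$ have poles only where $v_\alpha=v_\beta$.

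Now let $V=V_l\to\infty$ with the other variables fixed. Put $\delta=\delta_l$ and $T'=T-\delta$. Let $H'=H'_++H'_-$ be the matrix for the first $l-1$ strings, split into its $\tilde a$ and $\tilde b$ parts.

Split a vector into components $G^0,G^1$ according to $m_l$. Let $\Sigma_J,\Sigma_I$ be the diagonal matrices of the sums of the $\delta_\beta$, $\beta<l$, over $J$ and over $I$. Then $\Sigma_J+\Sigma_I=T'$, and
$$(HG)^0=\Big(H'+\frac\delta VH'_++O(V^{-2})\Big)G^0-\delta\big(V+z-\Sigma_J+O(V^{-1})\big)(G^1-G^0),$$
$$(HG)^1=\Big(H'-\frac\delta VH'_-+O(V^{-2})\Big)G^1-\delta\big(V+z'+\Sigma_I+O(V^{-1})\big)(G^1-G^0).$$
In the coordinates $\big(G^0,\ V(G^1-G^0)\big)$, the matrix $H$ therefore converges to
$$\begin{pmatrix}H'&-\delta\\-\delta H'&H'+\delta(z-z'-T')\end{pmatrix}.$$

The blocks commute. So each eigenvalue $\nu'$ of $H'$ gives two eigenvalues of the limit, the roots of
$$(\nu-\nu')\big(\nu-\nu'-\delta(z-z'-T')\big)=\delta^2\nu'.$$
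If $\nu'=\omega'(\omega'+z-z'-T')$, these roots are $\omega(\omega+z-z'-T)$ with $\omega=\omega'$ and $\omega=\omega'+\delta$. For $l=0$ we have $H=0$. By induction, the iterated limit of $\det(\nu-H)$ as $v_l,v_{l-1},\dots,v_1\to\infty$ has the roots $\omega(\omega+z-z'-T)$, where $\omega$ runs over the subset sums of the $\delta_\alpha$.

The same computation applies to any string in place of the last one. So the eigenvalues of $H$ stay bounded as any one variable tends to infinity.

Consider a monic irreducible factor of $\det(\nu-H)$ with no pole along the hyperplanes $v_\alpha=v_\beta$. Its coefficients are symmetric polynomials in some of the eigenvalues, so they are locally bounded off these hyperplanes. Hence they are polynomials in $v$. They are bounded in each variable, and so they are constant.

The factor is therefore $\nu-\nu_0$ with $\nu_0\in\mathbb C$, and $\nu_0$ is a root of the iterated limit. For $T=0$ this is the assertion of the lemma. $\square$
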